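# The least entropy production behind an observed signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a stationary signal is a function of a hidden Markov process. We characterize the least entropy production that the hidden process can have, with no assumption on its size, rates or time scales. The minimum is attained. It equals the supremum of the observable averages that admit a pointwise certificate, in which no hidden state appears. For a finite alphabet and finitely many measured statistics, an explicit convex program solves the problem over networks of all sizes, with a two-sided error bound. We characterize the signals that an equilibrium system can produce, and show that recognizing them is NP-hard. Two cases are solved in closed form: the Skinner–Dunkel dwell-time problem, and a sharp dissipation–coherence inequality for observed oscillations.

## 1. Introduction

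Ge, Jia and Jin [1], following [2], split the entropy production of a two-scale diffusion into a regular part, carried by the reduced process, and an anomalous part, hidden by the reduction. Their splitting requires the reduced process to be Markov. Observed signals usually are not. The underlying question is how much of the entropy production an observed signal determines.

An independent hidden cycle can always be added, so only lower bounds are possible. For a signal with law $P$, the best one is

$$\sigma_*(P)=\inf\{\text{entropy production rate of }X:\ X\text{ is Markov and a function of }X\text{ has law }P\}.$$

Finding it is the basic problem of thermodynamic inference [3].

**Previous results.**

- Many individual lower bounds are known; see [3]. The relative entropy between the signal and its reversal [4] vanishes on all time-symmetric signals. Wu and Jia [5] give criteria for detecting nonequilibrium from coarse-grained trajectories.
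- For particular data, the minimization has been treated numerically, by nonconvex optimization over networks of fixed size [6–9]. Skinner and Dunkel [7] obtained in this way a universal curve relating dissipation to dwell-time variance.
- The strongest general theory I know is Aznagulov's [10]. It proves attainment and lower semicontinuity when the number of hidden states is bounded or carries a positive price. It represents the priced cost as a supremum of observable bounds, but each bound is itself an infimum over all networks. Evaluating these bounds is left open, as is closure without a price. For its benchmark signal it places the minimum over finite networks between $0.1025$ and $2.7362$.
- The conjectured dissipation–coherence bound $\sigma\ge\omega^2/D$, where $-D+i\omega$ is the leading nonzero eigenvalue of the generator [11], is false [12]. Known valid versions need weak noise or conditions on phase fluctuations [13, 14], or involve an eigenmode of the hidden dynamics [15, 16]. Shiraishi [12] asks for tight, tractable bounds in terms of other quantities.

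**What is new.** Theorems 1 and 2 give an exact duality for $\sigma_*$ and for its finite-data version. Theorem 3 reduces the finite-data problem to a convex program of bounded size. Theorem 4 treats equilibrium. Theorem 5 gives the Skinner–Dunkel curve in closed form, and raises the benchmark lower bound from $0.1025$ to $2.470$. Theorem 6 proves $\sigma\ge\omega^2/D$, with $\omega$ and $D$ read from a resonance of the observed signal.

**Method.** We replace each hidden state by its prediction of a linear filter of the future signal. These predictions satisfy a martingale identity whose drift does not depend on the hidden model. The problem thereby becomes convex. Predictive states go back to Knight [17], and the duality is in the spirit of occupation-measure duality in control [18]. Stationary fluxes are used as variables in [7]. Convexity at fixed exit rates is used in [10] to construct upper bounds for one renewal family.

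## 2. Setting and results

### Signals and models

Let $\mathcal Y$ be a compact metric space. This covers finite alphabets and, by compactification, $\mathbb R^n$. A *signal* is the law $P$ of a stationary $\mathcal Y$-valued process $(Y_t)_{t\in\mathbb R}$ that is continuous in probability. We use measurable versions. We write $P_n\to P$ for weak convergence of finite-dimensional distributions.

A *model* $M$ consists of a stationary Markov process $X$ on a standard Borel space and a measurable map $\varphi$ into $\mathcal Y$. We require the transition semigroup $T_t$ to be strongly continuous on $L^2(\pi)$, where $\pi$ is the law of $X_0$. Diffusions and jump processes are included. The signal $P_M$ is the law of $\varphi(X)$.

All variables are even under time reversal. The entropy production rate is

$$\sigma(M)=\sup_{t>0}\frac{\mathcal D_t}{t},\qquad \mathcal D_t=\mathrm{KL}\big(\operatorname{law}(X_0,X_t)\,\|\,\operatorname{law}(X_t,X_0)\big).$$

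By the chain rule, this is the usual relative entropy per unit time between the path and its reversal [19]. It vanishes exactly when $X$ is reversible. We set $\sigma_*(P)=\inf\{\sigma(M):P_M=P\}$, with $\inf\emptyset=\infty$.

A *network* is a model with finitely many states. It is given by labels $y_i$, probabilities $\pi_i>0$, and fluxes $J_{ij}=\pi_iQ_{ij}\ge0$ for $i\ne j$, where $Q$ is the generator. The fluxes are *balanced*: $\sum_jJ_{ij}=\sum_jJ_{ji}$. Irreducibility is assumed only where stated. For a network,

$$\sigma(M)=\sigma(J):=\sum_{i<j}\ell(J_{ij},J_{ji}),\qquad \ell(p,q)=(p-q)\log\frac pq\ \ge\ \frac{2(p-q)^2}{p+q}. \tag{1}$$

Here $\ell(0,0)=0$, and $\ell=\infty$ if exactly one argument is zero.

### Statistics

Let $A:\mathcal Y\to\mathbb R^{d\times d}$ and $c:\mathcal Y\to\mathbb R^d$ be continuous, with $z\cdot A(y)z\ge\kappa|z|^2$ for some $\kappa>0$. Put $b(y,z)=A(y)z-c(y)$. The equation

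$$\dot F_t=b(Y_t,F_t)$$

has a unique bounded solution. Its value $F_t$ depends only on $(Y_s)_{s\ge t}$, and $|F_t|\le R:=\max|c|/\kappa$.

Let $G(y,z)=G_0(y)+G_1(y)z$ be continuous, with values in $\mathbb R^k$. We call

$$m(P)=\mathbb E\,G(Y_0,F_0)$$

a *statistic of order $d$*, and write $m(M)=m(P_M)$. Its constants are $\kappa$, $R$, $\alpha=\max\|A\|$ and $C=\max\|G_1\|/\kappa$.

For example, $b=\lambda z-g(y)$ and $G=h(y)z$ give $\int_0^\infty e^{-\lambda t}\,\mathbb E[h(Y_0)g(Y_t)]\,dt$. Laplace transforms of all multi-time correlations are statistics (Lemma 7). Statistics can be stacked into vectors and combined affinely. For an ergodic signal they are time averages along one trajectory.

### Certificates

For $f:\mathbb R^d\to\mathbb R$ and $\xi:\mathbb R^d\to\mathbb R^d$, put

$$\Phi(z,z')=f(z')-f(z)+\xi(z)\cdot(z'-z).$$

Call $(f,\xi)$ *admissible* if

$$p\,\Phi(z,z')+q\,\Phi(z',z)\le\ell(p,q)\qquad\text{for all }z,z'\in\mathbb R^d,\ p,q\ge0. \tag{2}$$

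Taking $p=1+x$ and $q=1-x$ shows that (2) is equivalent to

$$(\xi(z')-\xi(z))\cdot(z'-z)\ \ge\ \Psi\Big(f(z')-f(z)+\tfrac12(\xi(z)+\xi(z'))\cdot(z'-z)\Big), \tag{3}$$

where $\Psi(t)=\sup_{|x|<1}(2xt-4x\operatorname{artanh}x)$. The function $\Psi$ is finite, even and convex, and it vanishes only at $0$. In particular, $\xi$ is *monotone*: the left side of (3) is nonnegative.

A scalar statistic is *certified* if some admissible pair satisfies

$$G(y,z)\le\xi(z)\cdot b(y,z)\qquad\text{for all }y\in\mathcal Y,\ z\in\mathbb R^d. \tag{4}$$

Conditions (3) and (4) involve no hidden process.

### The general theorems

**Theorem 1 (duality).** For every signal $P$:

(a) If $\sigma_*(P)<\infty$, some model with signal exactly $P$ has entropy production $\sigma_*(P)$.

(b) $\sigma_*(P)$ is the infimum of $\liminf\sigma(M_n)$ over sequences of models with $P_{M_n}\to P$. Irreducible networks suffice.

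(c) $\displaystyle \sigma_*(P)=\sup\{m(P): m\text{ is a certified statistic}\}.$

If $P$ is Markov, data processing shows that $\sigma_*(P)$ is its own entropy production rate. Thus, for stationary systems with even variables, $\sigma_*$ extends the mean regular part of [1] to arbitrary reduced processes. By (b), it is the largest choice for which every scaling limit has a nonnegative anomalous remainder.

For a vector statistic $m$, data $a\in\mathbb R^k$ and $L\ge0$, define the following infima over networks of all sizes:

$$\Sigma(a)=\inf\{\sigma(M):m(M)=a\},\qquad \Sigma_L(a)=\inf_M\{\sigma(M)+L|m(M)-a|\}.$$

The second is the $L$-Lipschitz version of the first, suitable for noisy data.

**Theorem 2 (completeness).**

(a) For a scalar statistic $m$, the following are equivalent: $\sigma(M)\ge m(M)$ for all networks; the same holds for all models; $m$ is certified.

(b) For a vector statistic $m$, the function $\Sigma$ is convex. If $a$ lies in the relative interior of $\{\Sigma<\infty\}$, then

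$$\Sigma(a)=\max\{\lambda_0+\lambda\cdot a:\ \lambda_0+\lambda\cdot m\text{ is certified}\},$$

and $\Sigma_L(a)=\Sigma(a)$ for all large $L$.

Given finitely many points $(y_i,z_i)$, with weights $\pi_i$ and fluxes $J_{ij}$, define the *residuals*

$$r_i=\sum_jJ_{ij}(z_j-z_i)-\pi_i\,b(y_i,z_i).$$

They are linear in $(\pi,J)$.

**Theorem 3 (bounded size and computation).** Let $\mathcal Y$ be finite, let $m$ have order $d$, and let $0<\eta\le\frac12$. Choose an $R\eta^2$-net $Z$ of the ball of radius $2R$ in $\mathbb R^d$, with at most $(5/\eta^2)^d$ points. Put $K=\mathcal Y\times Z$ and $\varepsilon=8C\alpha R\eta$.

(a) For every network $M$ there is a network $M'$ with at most $|K|$ states such that $\sigma(M')\le\sigma(M)$ and $|m(M')-m(M)|\le\varepsilon$.

(b) Consider the convex program

$$W=\inf_{\pi,J}\Big\{\sigma(J)+L\Big|\sum_{i\in K}\pi_iG(y_i,z_i)-a\Big|+LC\sum_{i\in K}|r_i|\Big\}$$

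over probability vectors $\pi$ and balanced fluxes $J$ on $K$. Then $W-L\varepsilon\le\Sigma_L(a)\le W$.

**Theorem 4 (equilibrium).**

(a) A signal $P$ has a reversible model if and only if $m(P)\le0$ for every scalar statistic that satisfies (4) with some monotone $\xi$.

(b) Given a network with rational rates and its finite alphabet, it is NP-hard to decide whether its signal has a reversible model. This holds even for time-symmetric signals with independent $\mathrm{Exp}(1)$ dwell times.

### Two exact solutions

Consider an irreducible network with two labels $I\in\{0,1\}$. Let $\tau_I$, $v_I\tau_I^2$ and $\psi_I$ be the mean, variance and density of the duration of a stationary visit to $I$. Put

$$\rho_I=\Big(\max\Big\{0,\frac{1-v_I}{1+v_I}\Big\}\Big)^{1/2}.$$

**Theorem 5 (dwell times).** For all $\tau_I>0$ and $v_I>0$, the infimum of $\sigma$ over irreducible networks with these means and variances is

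$$\frac1{\tau_0+\tau_1}\ \inf_{\max(\rho_0,\rho_1)<r<1}\ \Big[\,4r\operatorname{artanh}r+\sum_{I=0,1}\frac{4\rho_I^2r^2}{r^2-\rho_I^2}\Big]. \tag{5}$$

If $\psi_I(0)$ is also known, (5) remains a lower bound after imposing $r^2\ge1-\tau_I\psi_I(0)$.

Formula (5) is the estimator $\sigma_T^{(2)}$ defined in [7]. The universal curve computed there constrains only one variance, and is therefore

$$\Lambda(v)=\min_{\rho<r<1}\Big[2r\operatorname{artanh}r+\frac{2\rho^2r^2}{r^2-\rho^2}\Big],\qquad \rho^2=\frac{1-v}{1+v},\quad 0<v<1. \tag{6}$$

Pietzonka and Coghi [20] obtained an analytic bound for a different quantity, the Fano factor of a counting observable.

**Theorem 6 (dissipation and coherence).** Let $\mathcal Y$ be the closed unit disc in $\mathbb C$, and let $\kappa,\omega>0$. Suppose that

$$\int_0^\infty e^{-(\kappa+i\omega)t}\,\mathbb E[\overline{Y_0}\,Y_t]\,dt=\frac1{\kappa+D},\qquad 0<D\le3\kappa. \tag{7}$$

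Then every model of the signal has $\sigma\ge\omega^2/D$. Equality holds for drifted Brownian motion on the circle.

Hypothesis (7) concerns one value of one observed two-point function. It says that $\omega$ is a resonance, meaning that the transform is real. It also says that the window $\kappa^2/(\kappa^2+(\,\cdot\,-\omega)^2)$ collects spectral weight at least $1/4$.

## 3. Three lemmas on limits

Fix a countable dense $\mathbb Q$-subalgebra $\mathcal G\subset C(\mathcal Y)$ containing $1$.

**Lemma 7.** Every statistic is continuous under $P_n\to P$. Conversely, there are scalar statistics $m_1,m_2,\dots$ such that, for signals $P_n$ and $P$, convergence $m_j(P_n)\to m_j(P)$ for all $j$ implies $P_n\to P$.

*Proof.* Put $\theta=\alpha^2/\kappa$ and $B=\theta\,\mathrm{Id}-A$. Then $\|B\|^2\le\theta^2-\theta\kappa<\theta^2$, and

$$F_t=\int_0^\infty e^{-\theta s}\big(B(Y_{t+s})F_{t+s}+c(Y_{t+s})\big)\,ds.$$

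Iteration gives a series that converges geometrically, uniformly over paths. Each term of the resulting series for $m(P)$ is an integral of finite-dimensional expectations. Continuity follows by dominated convergence.

For $g_0,\dots,g_k\in\mathcal G$, consider

$$\mathcal K(t_1,\dots,t_k)=\mathbb E\big[g_0(Y_0)g_1(Y_{t_1})\cdots g_k(Y_{t_1+\dots+t_k})\big].$$

Its Laplace transform at positive rationals $\lambda_1,\dots,\lambda_k$ equals $\mathbb E[g_0(Y_0)F^1_0]$, where

$$\dot F^j=\lambda_jF^j-g_j(Y)F^{j+1},\qquad F^{k+1}=1.$$

After rescaling so that $|g_j|\le\frac12\min_i\lambda_i$, this system satisfies the condition on $A$. So these transforms form a countable family of statistics.

Suppose they all converge. For $g\in\mathcal G$, Bochner's theorem gives

$$\Delta_n(t):=\mathbb E_{P_n}|g(Y_t)-g(Y_0)|^2=2\int(1-\cos\omega t)\,\mu_n(d\omega).$$

For $0\le t\le1/\lambda$ we have $1-\cos\omega t\le3\omega^2/(\lambda^2+\omega^2)$. Hence

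$$\sup_{0\le t\le1/\lambda}\Delta_n(t)\le3\int_0^\infty\lambda e^{-\lambda s}\Delta_n(s)\,ds.$$

For rational $\lambda$, the right side converges to its value for $P$, which tends to $0$ as $\lambda\to\infty$. Thus the correlation functions $\mathcal K_n$ are bounded and equicontinuous. By Arzelà–Ascoli and uniqueness of Laplace transforms, $\mathcal K_n\to\mathcal K$ pointwise. So $P_n\to P$. ∎

**Lemma 8.** For every model $M$ there are irreducible networks $M_n$ with $\sigma(M_n)\le\sigma(M)$ and $P_{M_n}\to P_M$.

*Proof.* Choose increasing finite partitions that generate the $\sigma$-field, with $\varphi$ varying by at most $1/k$ on each cell of the $k$th partition. The conditional expectations $E_k$ converge strongly to the identity.

For $h>0$, form a network on the cells of positive mass. Give each cell its $\pi$-mass and one of its $\varphi$-values, and put

$$J_{UV}=h^{-1}\,\mathbb P(X_0\in U,\ X_h\in V).$$

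These fluxes are balanced. Data processing gives $\sigma(J)\le\mathcal D_h/h\le\sigma(M)$.

The semigroup of this network is the restriction of $\exp(t(E_kT_hE_k-\mathrm{Id})/h)$ to the range of $E_k$. As $k\to\infty$, these operators converge strongly to $\exp(t(T_h-\mathrm{Id})/h)$. As $h\to0$, the latter converge strongly to $T_t$, by Hille's exponential formula [21, §1.8]. Both limits are locally uniform in $t$. Since $L^2(\pi)$ is separable, a diagonal sequence converges strongly to $T_t$ for all $t$. Its correlation functions therefore converge to those of $M$.

Finally, add the same small flux to every ordered pair of states. This gives irreducibility, does not increase (1), and changes the generator arbitrarily little. ∎

The next proof is a version of the Ray–Knight compactification, applied to a whole sequence of processes at once.

**Lemma 9.** If $P$ is a signal and $P_{M_n}\to P$, then $P$ has a model $M$ with $\sigma(M)\le\liminf\sigma(M_n)$.

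*Proof.* Pass to a subsequence along which $\sigma(M_n)$ tends to the lower limit $s$. Let $\mathcal T$ be the countable set of formal expressions built from $\mathcal G$ by sums, products, rational multiples and symbols $T_t$ with $t\in\mathbb Q_{>0}$. In $M_n$, interpret $g\in\mathcal G$ as $g\circ\varphi_n$ and $T_t$ as the transition kernel. Each $\tau\in\mathcal T$ becomes a function $\tau_n$, bounded by a constant $c_\tau$ independent of $n$.

The stationary processes

$$Z^n_t=\big(\varphi_n(X^n_t),\ (\tau_n(X^n_t))_{\tau\in\mathcal T}\big),\qquad t\in\mathbb Q,$$

take values in the compact metrizable space $E=\mathcal Y\times\prod_\tau[-c_\tau,c_\tau]$. A subsequence converges in law on $E^{\mathbb Q}$ to a stationary process $Z$, with marginal $\pi$.

Write $\varphi$ and $\hat\tau$ for the coordinate functions on $E$. On the support of $\pi$ they respect the algebraic operations, and $\hat g=g\circ\varphi$. By Stone–Weierstrass, the functions $\hat\tau$ are dense in $L^2(\pi)$.

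For a continuous function $H$ of finitely many coordinates $Z_{t'}$ with $t'\le0$, the Markov property of $X^n$ gives in the limit

$$\mathbb E[H\,\hat\tau(Z_t)]=\mathbb E[H\,\widehat{T_t\tau}(Z_0)].$$

So $Z$ is Markov, and its transition operators satisfy $T_t\hat\tau=\widehat{T_t\tau}$.

Let $\mathcal C$ be the set of $h\in L^2(\pi)$ with $T_th\to h$ as $t\downarrow0$ through rationals. It is a closed subspace, invariant under every $T_t$. Moreover,

$$\|T_th-h\|^2\le\mathbb E|h(Z_t)-h(Z_0)|^2=2\langle h,h-T_th\rangle.$$

So $h\in\mathcal C$ exactly when $h(Z_t)\to h(Z_0)$ in $L^2$. It follows that products of bounded elements of $\mathcal C$ lie in $\mathcal C$. Each $\hat g$ lies in $\mathcal C$, because $P$ is continuous in probability. Hence every $\hat\tau$ does, and $\mathcal C=L^2(\pi)$.

Therefore $T_t$ extends to a strongly continuous, $\pi$-preserving Markov semigroup in real time. By Kolmogorov's extension theorem it defines a model $M$, whose process is continuous in probability. Its signal agrees with $P$ at rational times, and so at all times.

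Data processing and weak lower semicontinuity of relative entropy give $\mathcal D_t\le ts$ for rational $t$. Lower semicontinuity extends this to real $t$. ∎

## 4. Proof of Theorems 1 and 2

Fix a statistic and a model. Define the *predictor* $u(x)=\mathbb E[F_0\mid X_0=x]$, so that $|u|\le R$. Since $b$ is affine in $z$, the Markov property shows that

$$u(X_t)-\int_0^tb(Y_s,u(X_s))\,ds$$

is a martingale. On a network, since $G$ is also affine in $z$, we obtain

$$(Qu)_i=b(y_i,u_i),\qquad m(M)=\sum_i\pi_iG(y_i,u_i). \tag{8}$$

The next lemma says that (8) is stable, with a constant that does not depend on the network.

**Lemma 10.** For every network and every choice of points $z_i\in\mathbb R^d$,

$$\Big|m(M)-\sum_i\pi_iG(y_i,z_i)\Big|\le C\sum_i|r_i|.$$

*Proof.* Put $e=z-u$. By (8), $A(y_i)e_i=(Qe)_i-r_i/\pi_i$. Take the scalar product with $\hat e_i=e_i/|e_i|$, interpreted as $0$ when $e_i=0$. Since $\hat e_i\cdot(e_j-e_i)\le|e_j|-|e_i|$, we get

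$$\kappa|e_i|\le(Q|e|)_i+|r_i|/\pi_i.$$

Average over $\pi$. The generator term vanishes by stationarity, leaving $\kappa\sum\pi_i|e_i|\le\sum|r_i|$. Now use (8). ∎

### Proof of Theorem 2(a)

Suppose $m$ is certified. On a network, use in turn (2), balance, and (8) with (4):

$$\sigma(M)\ge\sum_{i\ne j}J_{ij}\Phi(u_i,u_j)=\sum_i\pi_i\,\xi(u_i)\cdot(Qu)_i\ge m(M).$$

Lemmas 7 and 8 extend this to all models.

Conversely, suppose that $\sigma\ge m$ on all networks. We construct a certificate in three steps.

*Step 1: finite sets.* Let $K=\{(y_i,z_i)\}$ be any finite subset of $\mathcal Y\times\mathbb R^d$. For balanced $J\ge0$ and a strictly positive probability vector $\pi$ on $K$, Lemma 10 gives

$$\sigma(J)-\sum_i\pi_iG(y_i,z_i)+C\sum_i|r_i|\ge0. \tag{9}$$

By homogeneity in $(\pi,J)$ and continuity in $\pi$, this holds for all $\pi\ge0$.

Let $h(\pi,J)=\sigma(J)-\sum_i\pi_iG(y_i,z_i)$ on the nonnegative orthant, and $h=\infty$ elsewhere. Let $\mathsf L(\pi,J)=(r,v)$, where $v_i=\sum_j(J_{ji}-J_{ij})$. Let $k(r,v)=C\sum|r_i|$ if $v=0$, and $k=\infty$ otherwise. By (9), the convex function $h+k\circ\mathsf L$ is minimized at the origin.

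The point $\pi\equiv1$, $J\equiv1$ is interior to the domain of $h$. Its image lies in the domain of $k$, which is a subspace. So the subdifferential sum and chain rules apply [22, Theorems 23.8 and 23.9], and give $0\in\partial h(0)+\mathsf L^{\mathsf T}\partial k(0)$.

Thus there are $f_i\in\mathbb R$ and $\xi_i\in\mathbb R^d$, with $|\xi_i|\le C$, such that for all $\pi,J\ge0$, balanced or not,

$$h(\pi,J)\ge\sum_{i\ne j}J_{ij}\big[f_j-f_i+\xi_i\cdot(z_j-z_i)\big]-\sum_i\pi_i\,\xi_i\cdot b(y_i,z_i).$$

Taking $J=0$ gives (4) on $K$. Taking $\pi=0$, with $J$ supported on one pair of points, gives (2) on $K$.

*Step 2: all points.* From (3) and $|\xi_i|\le C$,

$$|f_i-f_j|\le C|z_i-z_j|+\Psi^{-1}(2C|z_i-z_j|), \tag{10}$$

where $\Psi^{-1}$ is the inverse on $[0,\infty)$. Normalize $f$ to vanish at a fixed base point. Then the values of $(f,\xi)$ at any point lie in a compact set that depends only on that point.

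Each constraint is closed, and Step 1 satisfies any finite collection of them. Tychonoff's theorem gives functions $f(y,z)$ and $\xi(y,z)$ that satisfy all of them.

*Step 3: removing the label.* By (10), $f$ is independent of $y$ and continuous in $z$. The set-valued map $z\mapsto\{\xi(y,z):y\in\mathcal Y\}$ is monotone and defined on all of $\mathbb R^d$. Such a map is single-valued on a dense set [23]. On that set, call its value $\xi(z)$.

At any other $z$, define $\xi(z)$ as a subsequential limit of $\xi(z_n)$, where $z_n\to z$ within the dense set. This is possible because $|\xi|\le C$. Inequalities (3) and (4) pass to the limit. ∎

### Proof of Theorem 2(b)

A weighted disjoint union of two networks averages both $m$ and $\sigma$. Hence $\Sigma$ and $\Sigma_L$ are convex. At a relative interior point $a$, the function $\Sigma$ has a subgradient $\lambda$. So every network satisfies

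$$\sigma(M)\ge\Sigma(a)+\lambda\cdot(m(M)-a).$$

By part (a), the right side is a certified statistic, and it takes the value $\Sigma(a)$ on the data $a$. No certified affine combination of $m$ can take a larger value there. The same inequality gives $\Sigma_L(a)=\Sigma(a)$ for $L\ge|\lambda|$. ∎

### Proof of Theorem 1

Part (a) is Lemma 9 applied to a minimizing sequence. Part (b) follows from Lemmas 8 and 9.

In (c), Theorem 2(a) shows that the supremum is at most $\sigma_*(P)$. The zero statistic is certified, so it remains to reach every $s$ with $0<s<\sigma_*(P)$.

Take the statistics $m_j$ of Lemma 7. There is a $k$ such that no network satisfies both $\sigma(M)\le s$ and $\max_{j\le k}|m_j(M)-m_j(P)|\le1/k$. Otherwise Lemmas 7 and 9 would produce a model of $P$ with $\sigma\le s$.

Put $m=(m_1,\dots,m_k)$, $a=m(P)$ and $L=ks$. Then $\Sigma_L(a)\ge s$. The function $\Sigma_L$ is finite and convex, so it has a subgradient $\lambda$ at $a$. Every network satisfies

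$$\sigma(M)\ge\Sigma_L(m(M))\ge s+\lambda\cdot(m(M)-a).$$

By Theorem 2(a), the statistic $s+\lambda\cdot(m-a)$ is certified. Its value at $P$ is $s$. ∎

## 5. Proof of Theorem 3

Merging states with nearby predictors is not enough, because large rates amplify the rounding error. We first bound the rates without increasing the entropy production.

Let $M$ have generator $Q$ and predictor $u$. Put $n=\alpha/\eta$, and form the Yosida approximation

$$Q'=n(N-\mathrm{Id}),\qquad N=n(n-Q)^{-1}=\int_0^\infty ne^{-nt}T_t\,dt.$$

It preserves $\pi$, and its total jump rates are at most $n$. By joint convexity of relative entropy,

$$\sigma(Q')\le n\int_0^\infty ne^{-nt}\,\mathcal D_t\,dt\le\sigma(M).$$

Set $\tilde u=u-Qu/n$. Then $N\tilde u=u$, so

$$(Q'\tilde u)_i=(Qu)_i=b(y_i,u_i).$$

Since $|b(y_i,u_i)|\le2\alpha R$, we have $|\tilde u_i-u_i|\le2R\eta$ and $|\tilde u_i|\le2R$. Choose $z_i\in Z$ within $R\eta^2$ of $\tilde u_i$. Then $|z_i-u_i|\le3R\eta$, and

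$$|(Q'z)_i-b(y_i,z_i)|\le2nR\eta^2+3\alpha R\eta=5\alpha R\eta.$$

Now merge the states of $Q'$ that have the same $(y_i,z_i)$, adding their probabilities and fluxes. This gives a network $M'$ on a subset of $K$. By the log-sum inequality, $\sigma(M')\le\sigma(M)$. Residuals add under merging, and $\kappa\le\alpha$. So the weights and fluxes of $M'$ satisfy

$$\Big|\sum_i\pi_iG(y_i,z_i)-m(M)\Big|+C\sum_i|r_i|\le3C\kappa R\eta+5C\alpha R\eta\le\varepsilon.$$

With Lemma 10, this proves (a). It also gives $W\le\sigma(M)+L|m(M)-a|+L\varepsilon$, and hence $W\le\Sigma_L(a)+L\varepsilon$.

Conversely, Lemma 10 shows that the objective defining $W$ is at least $\Sigma_L(a)$ whenever $\pi>0$. Continuity in $\pi$ removes that restriction. ∎

## 6. Proof of Theorem 4

(a) Let $\xi$ be monotone and satisfy (4). On a reversible network, $J$ is symmetric, so

$$m(M)\le\sum_i\pi_i\,\xi(u_i)\cdot(Qu)_i=-\sum_{i<j}J_{ij}\,(\xi(u_j)-\xi(u_i))\cdot(u_j-u_i)\le0.$$

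Lemmas 7 and 8 extend this to reversible models.

If $P$ has no reversible model, then $\sigma_*(P)>0$ by Theorem 1(a). Theorem 1(c) gives a certified statistic with $m(P)>0$, and its field $\xi$ is monotone.

(b) A matrix is *completely positive* if it is a finite sum $\sum_xw_xp_xp_x^{\mathsf T}$, with weights $w_x>0$ and probability vectors $p_x$. These matrices form a closed convex cone. Deciding membership for rational matrices is NP-hard [24].

It suffices to consider a symmetric, entrywise nonnegative $n\times n$ matrix $\Gamma$ with positive row sums $\Gamma_i$. Build a network with states $i=1,\dots,n$, labelled by themselves, and states $(i,j)$ for $\Gamma_{ij}>0$, labelled $0$. It jumps from $i$ to $(i,j)$ at rate $\Gamma_{ij}/\Gamma_i$, and from $(i,j)$ to $j$ at rate $1$.

The signal alternates between $0$ and the successive states of the reversible chain with transition probabilities $\Gamma_{ij}/\Gamma_i$. Its dwell times are independent $\mathrm{Exp}(1)$ variables, and it is time-symmetric. We show that it has a reversible model exactly when $\Gamma$ is completely positive.

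If $\Gamma=\sum_xw_xp_xp_x^{\mathsf T}$, replace the states $(i,j)$ by states $x$ labelled $0$. Up to a common normalization, set $\pi_i=\Gamma_i$, $\pi_x=w_x$ and $J_{ix}=J_{xi}=w_xp_x(i)$. This reversible network has the same signal.

Conversely, take any reversible model of the signal. Let $p_x(i)$ be the probability that the next nonzero symbol is $i$, given $X_0=x$. Given $X_0$, the past and future are independent, and the reversed past has the same law as the future. Hence

$$\mathbb P(Y_0=0,\ \text{previous symbol }i,\ \text{next symbol }j)=\int_{\{\varphi=0\}}p_x(i)\,p_x(j)\,\pi(dx).$$

The left side is a fixed positive multiple of $\Gamma_{ij}$. So $\Gamma$ is completely positive. ∎

## 7. Proof of Theorem 5

Here the predictor is the mean remaining dwell time, and we give a direct proof.

The stationary rate of switches from $0$ to $1$ is $\nu=1/(\tau_0+\tau_1)$. Divide all $\pi_i$ and $J_{ij}$ by $\nu$. Entropy production is now measured per cycle, and the states labelled $I$ have total mass $\tau_I$. We may assume $\sigma<\infty$.

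### Lower bound

*Edges between the labels.* Fix $I$. For each edge $e$ joining the two labels, let $p_e$ be its flux into $I$ and $q_e$ its flux out of $I$. Both $p$ and $q$ are probability vectors. Write $\langle\cdot\rangle$ for the average with weights $(p_e+q_e)/2$. Put $x_e=(p_e-q_e)/(p_e+q_e)$, so that $\langle x\rangle=0$.

Define $r\in[0,1)$ by

$$\sqrt{1-r^2}=\big\langle\sqrt{1-x^2}\big\rangle=\sum_e\sqrt{p_eq_e}.$$

This number does not depend on $I$. Jensen's inequality gives $\langle x^2\rangle\le r^2$.

The function $x\operatorname{artanh}x$ is convex in $\beta=\sqrt{1-x^2}$. Indeed, with $|x|=\tanh\theta$, its derivative with respect to $\beta$ is $-(\cosh\theta+\theta/\sinh\theta)$. This decreases with $\theta$, and so increases with $\beta$. Therefore these edges contribute

$$\sum_e\ell(p_e,q_e)=\langle4x\operatorname{artanh}x\rangle\ge4r\operatorname{artanh}r. \tag{11}$$

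*Edges within $I$.* Let $s_I$ be their entropy production. Let $u_i$ be the mean time to leave $I$ from $i$, with $u=0$ outside $I$. Then $Qu=-1$ on $I$. On an edge between the labels, let $u_e$ be the value at the endpoint in $I$. Put

$$\bar u=\langle u\rangle,\qquad \delta=\langle xu\rangle,\qquad V=\sum_{i,j\in I}J_{ij}(u_j-u_i)^2.$$

The mean dwell time is $\sum_ep_eu_e$. By the stationary residual-life formula, the second moment is $2\sum_i\pi_iu_i$. Expanding $\sum_i\pi_i(Qu^2)_i=0$ shows that this equals $\sum_{i\ne j}J_{ij}(u_j-u_i)^2$. Thus

$$\tau_I=\bar u+\delta,\qquad(1+v_I)\tau_I^2=2\langle u^2\rangle+V. \tag{12}$$

Balance gives $\sum_{i,j\in I}J_{ij}(u_j-u_i)=-2\delta$. By (1) and Cauchy–Schwarz,

$$8\delta^2\le s_IV,\qquad \delta^2\le r^2\big(\langle u^2\rangle-\bar u^2\big). \tag{13}$$

The first of these is the short-time uncertainty relation [25].

Suppose $v_I<1$. Then (12) forces $\delta\ne0$, so $r>0$ and $s_I>0$. With $H=r^{-2}+4/s_I$, we obtain

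$$(1+v_I)\tau_I^2\ge2(\bar u^2+H\delta^2)\ge\frac{2H}{1+H}(\bar u+\delta)^2=\frac{2H}{1+H}\,\tau_I^2.$$

So $H\le\rho_I^{-2}$. This says that $r>\rho_I$ and $s_I\ge4\rho_I^2r^2/(r^2-\rho_I^2)$.

If $v_I\ge1$, the corresponding term of (5) is zero. If both $v_I\ge1$, all of (5) is zero. In the remaining cases, adding (11) proves the lower bound.

*The refinement.* Let $p_i$ and $q_i$ be the total entry and exit fluxes at $i\in I$. Then $\psi_I(0)=\sum_ip_iq_i/\pi_i$. Two applications of Cauchy–Schwarz give

$$1-r^2\le\Big(\sum_{i\in I}\sqrt{p_iq_i}\Big)^2\le\tau_I\psi_I(0).$$

### Sharpness

Fix $r$ in the range of (5). Give each label an *entrance* state and an *exit* state. Join the exit of each label to the entrance of the other, with forward flux $(1+r)/2$ and backward flux $(1-r)/2$. These connections cost at most $4r\operatorname{artanh}r$. We now build each label, omitting the subscript $I$.

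*Case $v<1$.* Put

$$s=\frac{4\rho^2r^2}{r^2-\rho^2},\qquad \bar u=\frac{\tau}{1+\rho^2},\qquad h=\frac{2\bar u\rho^2}{rn},\qquad B=\frac{nr^2}{s},$$

with $n$ so large that $B>r/2$. Use a path of states $0,\dots,n$, with entrance $n$ and exit $0$. Set

$$J_{k,k-1}=B+\frac r2,\qquad J_{k-1,k}=B-\frac r2,\qquad u_k=\bar u\Big(1-\frac{\rho^2}r\Big)+kh.$$

The fluxes are balanced. Define $\pi_k=-\sum_jJ_{kj}(u_j-u_k)$, with $u=0$ on the other label. Then $\pi_k=rh$ for $0<k<n$, and $\pi_n>0$. Since $Bh=\bar u(r^2-\rho^2)/(2r)$, we also have

$$\pi_0=\frac{1+r}2\,u_0-\Big(B-\frac r2\Big)h=\frac{\bar u(1-\rho^2)+rh}2>0.$$

So these weights define rates for which $u$ is the mean exit time.

Here $\langle u\rangle=\bar u$ and $\delta=\bar u\rho^2$, and both inequalities in (13) are equalities with $s$ in place of $s_I$. By (12), the mean dwell time is $\tau$, and the second moment is $2\bar u^2(1+\rho^2)=(1+v)\tau^2$. The entropy production of the path is

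$$nr\log\frac{B+r/2}{B-r/2}\longrightarrow s\qquad(n\to\infty).$$

*Case $v\ge1$.* Use one state as both entrance and exit. If $v=1$, give it mass $\tau$. If $v>1$, give it mass $\tau/2$, and attach a second state of mass $\tau/2$ with flux $1/(2(v-1))$ in each direction. The mean exit times are then $\tau$ and $v\tau$. By (12), the moments are correct. This costs no entropy production.

Normalize the total mass to one, let $n\to\infty$, and optimize over $r$. ∎

### Two consequences

**Precise timers.** In (6), put $\epsilon=\rho^{-2}-1=2v/(1-v)$ and $t=r^{-2}-1\in(0,\epsilon)$. As $v\to0$, the bracket equals

$$\log\frac4t+\frac2{\epsilon-t}+o(1),$$

uniformly in $t$. Use $2/(\epsilon-t)\ge2/\epsilon+2t/\epsilon^2$ for a lower bound, and $t=\epsilon^2/2$ for an upper bound. This gives

$$\Lambda(v)=\frac1v+2\log\frac1v+\log2+o(1).$$

The asymptotic analysis in [7], restricted to Langevin models, gave the coefficient $4$ for the logarithm. The optimal coefficient is $2$.

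**The benchmark of [10].** Take a three-state ring with forward rate $1$ and backward rate $q\in(0,1)$. Label one state $0$ and the other two states $1$. The signal is time-symmetric, and the ring has $\sigma=(1-q)\log(1/q)$.

Direct calculation gives $\tau_0=1/(1+q)$, $\tau_1=2/(1+q)$ and $\psi_1(0)=2q/(1+q)$. The second dwell moment in label $1$ is $6/(1+q+q^2)$. With $r_0=(1-q)/(1+q)$, it follows that

$$\rho_0=0,\qquad \rho_1^2=r_0^2/3,\qquad 1-\tau_1\psi_1(0)=r_0^2.$$

For $r\ge r_0$, the bracket in (5) has derivative at least $4-1$ with respect to $r^2$. So its restricted minimum is at $r_0$. Every irreducible network with this signal therefore satisfies

$$\sigma\ge\frac23(1-q)\Big(\log\frac1q+\frac{1-q}{1+q}\Big).$$

At $q=1/20$ this exceeds $2.470$, compared with the lower bound $0.1025$ and upper bound $2.7362$ of [10]. As $q\to1$, its ratio to the dissipation of the ring tends to one. Near equilibrium, this time-symmetric signal reveals asymptotically all of the hidden dissipation.

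## 8. Proof of Theorem 6

We exhibit a certificate. Identify $\mathbb C$ with $\mathbb R^2$. Put $N=\kappa+D$ and $\theta=\omega/D$, and define

$$b(y,z)=(\kappa+i\omega)z-Ny,\qquad f(z)=-\tfrac14\theta^2|z|^4,\qquad \xi(z)=(\theta^2|z|^2+2i\theta)z.$$

*Admissibility.* Put $w=2\theta\operatorname{Im}(\bar zz')$. Since $|\operatorname{Im}(\bar zz')|\le|z|\,|z'-z|$, expansion gives

$$\Phi(z,z')=w-\frac{\theta^2}4\Big[(|z'|^2-|z|^2)^2+2|z|^2|z'-z|^2\Big]\le w-\frac{w^2}8.$$

Likewise $\Phi(z',z)\le-w-w^2/8$. Therefore, by (1),

$$p\,\Phi(z,z')+q\,\Phi(z',z)\le(p-q)w-\frac{(p+q)w^2}8\le\frac{2(p-q)^2}{p+q}\le\ell(p,q).$$

*The pointwise inequality.* Write $|z|^2=1+t$ and $\bar zy=1+e_1+ie_2$, with $t,e_1,e_2$ real. Since $|y|\le1$, we have $t\ge2e_1+e_1^2$. Using $\omega=\theta D$,

$$\begin{aligned}
\xi(z)\cdot b(y,z)&=\theta^2\big(D+Nt+\kappa t^2-Ne_1-Nte_1\big)-2\theta Ne_2\\
&\ge\theta^2(D+Ne_1)-2\theta Ne_2+\theta^2\big(\kappa t^2-Nte_1+Ne_1^2\big).
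\end{aligned}$$

The last quadratic form is nonnegative because $N\le4\kappa$. Hence

$$G(y,z)=\theta^2(D+Ne_1)-2\theta Ne_2,$$

which is affine in $z$, defines a certified statistic.

Here $F_0=N\int_0^\infty e^{-(\kappa+i\omega)s}Y_s\,ds$. So (7) says that $\mathbb E[\overline{F_0}\,Y_0]=1$, and $e_1,e_2$ have mean zero. Theorem 2(a) gives

$$\sigma\ge\theta^2D=\omega^2/D.$$

For equality, let $Y_t=e^{i\Theta_t}$, where $d\Theta_t=\omega\,dt+\sqrt{2D}\,dW_t$ and $\Theta_0$ is uniform. Its correlation function is $e^{(i\omega-D)t}$, so (7) holds. By Girsanov's formula, its entropy production rate is $\omega^2/D$. ∎

## 9. Scope

The results concern stationary dynamics with variables that are even under time reversal. They do not cover the time-dependent protocols or odd variables also treated in [1].

The minimizer in Theorem 1 may have infinitely many states. Finite networks approach its cost while approximating its signal. I do not prove that they can always do so while reproducing the entire signal exactly. For finite data, Theorems 2(b) and 5 use exact constraints.
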